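\documentclass{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\aopt}{A^{\rm opt}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
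\newcommand{\av}[1]{\langle #1\rangle}

\title[The critical Sobolev constant and the spectral gap]{The optimal bound on the critical Sobolev constant in terms of the spectral gap and a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nobili and Violo proved that, among $\RCD(N-1,N)$ spaces, the optimal constant $\aopt_{2^*}$ in the critical Sobolev inequality is maximal only on spherical suspensions, and that this fact is qualitatively stable. We find the exact inequality behind their theorem. For all $K\in\R$ and $N>2$, among compact essentially non-branching $\CD(K,N)$ spaces with a given spectral gap $\lambda_1$, the constant $\aopt_{2^*}$ is maximized by a one-dimensional model ball. We compute the maximum and characterize equality. If $K<0$ one needs $\lambda_1>|K|(N-1)/4$, and otherwise no bound exists. For $K=N-1$ we deduce
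\[
\tfrac{2}{N(N+1)}(\lambda_1-N)\le \tfrac{2^*-2}{\aopt_{2^*}}-N\le \lambda_1-N,
\]
where both constants are optimal, even for smooth manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed Riemannian manifold of dimension $n\ge3$, let $\mm$ be its volume measure normalized to have mass one, and put $2^*=2n/(n-2)$. For $q\in(2,2^*]$ we denote by $\aopt_q(M)$ the least constant $A$ for which
\begin{equation}\label{eq:sob}
\|u\|_{L^q(\mm)}^2\le A\,\||Du|\|_{L^2(\mm)}^2+\|u\|_{L^2(\mm)}^2,\qquad\forall u\in W^{1,2}.
\end{equation}
This is one of the constants studied in the $AB$-program \cite{Hebey}. If ${\rm Ric}\ge n-1$ and $\lambda_1(M)$ is the spectral gap, then
\[
\frac{q-2}{\lambda_1(M)}\le\aopt_q(M)\le\frac{q-2}{n}=\aopt_q(\mathbb S^n).
\]
The first inequality comes from linearizing \eqref{eq:sob} at the constants. The second goes back to Ilias \cite{Ilias}; see \cite{Ledoux} for general $q$ and \cite{CMfunc} for non-smooth spaces. Its equality case was settled by Nobili and Violo.

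\begin{theorem}[{\cite[Theorems 1.3, 1.9, 1.10]{NV}}]\label{thm:NV}
Let $\X$ be an $\RCD(N-1,N)$ space of mass one, $N>2$, and let $q\in(2,2^*]$. Then $\aopt_q(\X)=(q-2)/N$ if and only if $\X$ is a spherical suspension, which for a closed $N$-manifold means the round sphere. If equality almost holds, then $\X$ is close to a spherical suspension in the measured Gromov--Hausdorff sense.
\end{theorem}

On manifolds and for $q<2^*$, rigidity also follows from an estimate of Fontenas \cite{Fontenas} of the form
\[
\frac{q-2}{\aopt_q(M)}\ge n+\vartheta(q)\,(\lambda_1(M)-n).
\]
His coefficient $\vartheta(q)$ tends to zero as $q\to2^*$ (see \cite[Remark 6.9]{NV}). The critical case of Theorem \ref{thm:NV} was instead proved by concentration compactness, which gives no rate. Later, Nobili and Violo \cite{NVpolya} obtained the quantitative bound
\begin{equation}\label{eq:diam}
(\pi-\diam\X)^N\le C_N\Big(\frac{2^*-2}{N}-\aopt_{2^*}(\X)\Big).
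\end{equation}
Almost extremal functions were studied in \cite{NVstab} and, quantitatively, by Fathi and Violo \cite{FV}. As far as we know, \eqref{eq:diam} is the strongest geometric form of Theorem \ref{thm:NV} in the literature.

In this paper we determine the largest possible value of $\aopt_{2^*}$ for each value of the spectral gap. One consequence is that an estimate of Fontenas' type does hold at the critical exponent, with best coefficient $2/(n(n+1))$.

\subsection{The optimal bound and its rigidity on $\CD$ spaces}

Throughout, $N\in(2,\infty)$, $K\in\R$, $k:=K/(N-1)$ and $2^*:=2N/(N-2)$. We work under the following assumption.
\begin{itemize}
\item[(H)] $(\X,\sfd,\mm)$ is a compact essentially non-branching $\CD(K,N)$ space, not a point, with $\operatorname{supp}\mm=\X$ and $\mm(\X)=1$.
\end{itemize}
This covers compact $\RCD(K,N)$ spaces, and hence closed manifolds with ${\rm Ric}\ge K$ and dimension at most $N$. The constant $\aopt_q(\X)$ is again defined by \eqref{eq:sob}.

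Let $\sn_k,\cs_k$ be the solutions of $\ddot j+kj=0$ with Cauchy data $(0,1)$ and $(1,0)$. Let $\sigma_N$ be the volume of $\mathbb S^N$, and put $\cV_k(r):=\sigma_{N-1}\int_0^r\sn_k^{N-1}$. The \emph{model ball} of radius $R$, with $R\le\pi/\sqrt k$ if $k>0$, is the $\RCD(K,N)$ space
\[
\B_{k,R}:=\Big([0,R],\ |\cdot|,\ \frac{\sigma_{N-1}}{\cV_k(R)}\sn_k^{N-1}(t)\d t\Big).
\]
We call $\cV_k(R)$ its volume. For integer $N$, $\lambda_1(\B_{k,R})$ is the first non-zero radial Neumann eigenvalue of a geodesic ball in the space form of curvature $k$. It is continuous and strictly decreasing in $R$, and its range is
\[
[Nk,\infty)\quad\text{if }k>0,\qquad\qquad\big(\tfrac14(N-1)^2|k|,\infty\big)\quad\text{if }k\le0.
\]
We call the numbers in this range \emph{admissible}. If $K\ge0$, then $\lambda_1(\X)$ is always admissible. When $\lambda_1(\X)$ is admissible, we define $R$ and $\varrho$ by
\begin{equation}\label{eq:rho}
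\lambda_1(\B_{k,R})=\lambda_1(\X),\qquad \sigma_N\varrho^N=\cV_k(R).
\end{equation}
Thus $\varrho$ is the radius of the round sphere that has the same volume as the model ball with the same spectral gap as $\X$.

\begin{theorem}[Optimal bound on $\aopt_{2^*}$]\label{thm:main}
Assume {\rm(H)} and that $\lambda_1(\X)$ is admissible. Then
\begin{equation}\label{eq:main}
\aopt_q(\X)\le\frac{q-2}{N}\,\varrho^2,\qquad\forall q\in(2,2^*].
\end{equation}
For $q=2^*$ the right-hand side equals $\aopt_{2^*}(\B_{k,R})$, so the bound is attained for every admissible value of the spectral gap. If $\lambda>0$ is not admissible and $K<0$, then $\aopt_{2^*}$ is unbounded on the spaces that satisfy {\rm(H)} and have spectral gap $\lambda$.
\end{theorem}

For example, let $K=0$, let $\mathsf j_{N/2}$ be the first positive zero of the Bessel function $J_{N/2}$, and put $\omega_N:=\sigma_{N-1}/N$. Then \eqref{eq:main} gives the sharp scale-invariant inequality
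\[
\lambda_1(\X)\,\aopt_{2^*}(\X)\le\frac{4\,\mathsf j_{N/2}^2}{N(N-2)}\Big(\frac{\omega_N}{\sigma_N}\Big)^{2/N}.
\]

If $K>0$ and $\lambda_1(\X)=Nk$, then equality holds in \eqref{eq:main} for all $q$, because $\aopt_q\ge(q-2)/\lambda_1$. In all other cases equality forces a conical volume growth.

\begin{theorem}[Rigidity]\label{thm:rigid}
In the setting of Theorem \ref{thm:main}, let $\lambda_1(\X)>Nk$. Equality holds in \eqref{eq:main} if and only if $q=2^*$ and there is $x_0\in\X$ such that
\begin{equation}\label{eq:cone}
\mm(B_r(x_0))=\cV_k(r)/\cV_k(R),\qquad\forall r\in(0,R].
\end{equation}
If $\X$ is a closed $N$-dimensional Riemannian manifold, this happens if and only if $q=2^*$, $k>0$ and $\X$ is the real projective space of constant curvature $k$.
\end{theorem}

\subsection{Almost rigidity with the best constants}

\begin{theorem}[Linear almost rigidity]\label{thm:linear}
Assume {\rm(H)} with $K=N-1$. Then, for every $q\in(2,2^*]$,
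\begin{equation}\label{eq:linear}
\frac{2}{N(N+1)}\big(\lambda_1(\X)-N\big)\le\frac{q-2}{\aopt_q(\X)}-N\le\lambda_1(\X)-N.
\end{equation}
For $q=2^*$ neither constant can be improved. If $N$ is an integer, this remains true among smooth metrics on $\mathbb S^N$ with sectional curvature at least $1$.
\end{theorem}

So the Sobolev deficit is equivalent to the deficit in the Lichnerowicz inequality. Together with Obata's theorem for $\RCD$ spaces \cite{Ketterer} and the continuity of $\lambda_1$ on this compact class, \eqref{eq:linear} gives Theorem \ref{thm:NV}. Together with the estimate $(\pi-\diam\X)^N\le C_N(\lambda_1(\X)-N)$ of \cite{CMS}, it gives \eqref{eq:diam}. It is strictly stronger than \eqref{eq:diam}: on the sphere of radius $1-\eps$, \eqref{eq:linear} detects the true order $\eps$ of the Sobolev deficit, while \eqref{eq:diam} gives only $\eps^N$.

\begin{remark}
Our optimality statements concern $q=2^*$. For $q<2^*$ and $\lambda_1(\X)>Nk$, inequality \eqref{eq:main} is strict. We do not know whether model balls maximize the subcritical constants as well.
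\end{remark}

\subsection{An additional result: the optimal comparison sphere}

Let $\mm^+$ be the outer Minkowski content and let $\cI_N$ be the isoperimetric profile of the unit sphere with normalized measure. That is,
\[
\cI_N\big(\cV_1(r)/\sigma_N\big)=\sigma_{N-1}\sin^{N-1}(r)/\sigma_N .
\]
Theorem \ref{thm:main} is deduced from the following inequality.

\begin{theorem}\label{thm:isop}
Assume {\rm(H)} and that $\lambda_1(\X)$ is admissible. Then $\mm^+(E)\ge\varrho^{-1}\cI_N(\mm(E))$ for every Borel set $E\subset\X$.
\end{theorem}

The sets $[0,r]\subset\B_{k,R}$ with $r\to0$ show that $\varrho$ cannot be decreased. B\'erard, Besson and Gallot \cite{BBG} proved a comparison of this kind with a radius that depends on the diameter. Lower bounds for the Cheeger constant in terms of $\lambda_1$ start with Buser \cite{Buser}; see \cite{Benson,DPM} and the recent sharp inequality of Lai and Sun \cite{LS} for $K=0$. Those bounds do not see the behavior $v^{(N-1)/N}$ of the profile at small volumes, which is what matters at the critical exponent.

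\subsection{Outline of the proof}

Scale so that $\varrho=1$, and suppose that the isoperimetric inequality fails. At a volume $v$ where it fails most, we build a $1$-Lipschitz function whose distribution is dominated by a one-dimensional model. The profile of this model is tangent to $\cI_N$ at $v$, and its spectral gap $\Lambda(v,k)$ bounds $\lambda_1(\X)$ from above. This step follows the method of Buser, as refined by Agol and Benson \cite{Benson} and used in \cite{LS}, and the models are those of Milman \cite{Milman}. To avoid the regularity theory of isoperimetric sets, we minimize over $1$-Lipschitz functions and read the Euler--Lagrange equation through the localization theorem \cite{Klartag,CMisop}.

The main step is to show that $\Lambda(v,k)$ is largest at $v=0$, where the model is a ball. The profiles of these models cross, so they cannot be compared pointwise. We deform the curvature $k$ instead. It turns out that the eigenfunction equation and the linearized equation for the profile are both governed by the radial Laplacian in dimension $N+2$. This allows us to compare the $k$-derivatives of the eigenvalues through a gradient comparison in the style of Kr\"oger \cite{Kroger} and Bakry--Qian \cite{BQ}.

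\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:prel} collects the known results that we use. Section \ref{sec:1d} contains the one-dimensional comparison, and Section \ref{sec:isop} the proof of Theorem \ref{thm:isop}. Theorems \ref{thm:main}, \ref{thm:rigid} and \ref{thm:linear} are proved in Sections \ref{sec:upper}, \ref{sec:rigid} and \ref{sec:almost}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and known results on $\CD$ spaces}

We refer to \cite{NV,CMisop} for the definitions of $W^{1,2}(\X)$ and of the curvature conditions. We write $\lip u$ for the local Lipschitz constant and $E^r:=\{\sfd(\cdot,E)<r\}$, and we set
\[
\mm^+(E):=\liminf_{r\to0}\frac{\mm(E^r)-\mm(E)}{r},\qquad \theta_N(x):=\lim_{r\to0}\frac{\mm(B_r(x))}{\omega_Nr^N}.
\]
Since the Cheeger energy is defined by relaxation,
\begin{equation}\label{eq:sup}
\aopt_q(\X)=\sup\Big\{\|u\|_{L^q}^2-\|u\|_{L^2}^2\ :\ u\text{ Lipschitz},\ \int(\lip u)^2\d\mm=1\Big\}.
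\end{equation}
Let $\alpha_2(\X)$ be the infimum of the $A$ for which $\|u\|_{L^{2^*}}^2\le A\||Du|\|_{L^2}^2+B\|u\|_{L^2}^2$ holds with some $B$. Under (H), the space $\X$ is geodesic and the following facts are known.
\begin{itemize}
\item[(a)] $\theta_N$ attains its minimum and $\aopt_{2^*}(\X)\ge\alpha_2(\X)=\frac{2^*-2}{N}(\sigma_N\min\theta_N)^{-2/N}$ \cite[Theorem 1.4]{NV}.
\item[(b)] $\aopt_q(\X)\ge(q-2)/\lambda_1(\X)$ \cite[Proposition 5.2]{NV}.
\item[(c)] On compact $\RCD(K,N)$ spaces of mass one, $\aopt_q$ and $\lambda_1$ are continuous under measured Gromov--Hausdorff convergence \cite[Theorem 1.12]{NV}, \cite{GMS}.
\item[(d)] The law of $\sfd(x,\cdot)$ has a density whose ratio to $\sn_k^{N-1}$ is non-increasing \cite[Theorem 2.3]{Sturm}.
\item[(e)] If $k>0$, then $\lambda_1(\X)\ge Nk$ \cite{LV} and $\mm^+(E)\ge\sqrt k\,\cI_N(\mm(E))$ \cite{CMisop}.
\end{itemize}
We also use the sharp Sobolev inequality on $\B_{1,\pi}$ (see \cite{Ledoux}). In the volume coordinate it reads
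\begin{equation}\label{eq:modelsob}
\|g\|_{L^q(0,1)}^2\le\frac{q-2}{N}\int_0^1\cI_N^2\,g'^2\d x+\|g\|_{L^2(0,1)}^2,\qquad q\in(2,2^*].
\end{equation}

\subsection{Localization}

Given a $1$-Lipschitz function $u$, write $x\sim y$ if $|u(x)-u(y)|=\sfd(x,y)$. Let $\mathcal T$ be the set of points that are related to some other point.

\begin{theorem}[{\cite[Theorems 3.8, 4.2, 5.1]{CMisop}, \cite[Theorem 7.10]{CMi}}]\label{thm:loc}
Assume {\rm(H)}. Let $g\in L^\infty(\mm)$ have zero mean, and let $u$ maximize $\int gu\d\mm$ among $1$-Lipschitz functions. Then $g=0$ a.e.\ outside $\mathcal T$, and there is a disintegration $\mm|_{\mathcal T}=\int\mm_\alpha\d\mathfrak q(\alpha)$ such that, for $\mathfrak q$-a.e.\ $\alpha$:
\begin{itemize}
\item[(i)] $\mm_\alpha$ is concentrated on a geodesic segment $\X_\alpha$, called a needle, which $u$ maps isometrically onto an interval $[a_\alpha,b_\alpha]$;
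\item[(ii)] if $x$ is an interior point of $\X_\alpha$ and $y\sim x$, then $y\in\X_\alpha$;
\item[(iii)] $u_\sharp\mm_\alpha=z_\alpha^{N-1}\d t$, where $z_\alpha$ is continuous and positive on $(a_\alpha,b_\alpha)$ and satisfies $\ddot z_\alpha+kz_\alpha\le0$ there in the sense of distributions;
\item[(iv)] $\int g\d\mm_\alpha=0$.
\end{itemize}
\end{theorem}

Properties (i)--(iii) hold for every $1$-Lipschitz $u$. The assertions about $g$ hold for every maximizer, because an optimal plan between $g^+\mm$ and $g^-\mm$ is concentrated on related pairs.

\subsection{One-dimensional models}\label{sec:models}

A \emph{$k$-model} is a weighted interval $([a,b],j^{N-1}\d t)$ of mass one, where $\ddot j+kj=0$ and $j>0$ on $(a,b)$. It is \emph{regular} if $j>0$ on $[a,b]$. Its \emph{volume coordinate} is $x=\int_a^tj^{N-1}\in[0,1]$, and its \emph{profile} is $h(x):=j(t)^{N-1}$. Dots denote derivatives in $t$ and primes denote derivatives in $x$, so that $\partial_t=h\,\partial_x$. The equation for $j$ is equivalent to
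\begin{equation}\label{eq:ode}
hh''+\frac{h'^2}{N-1}=-(N-1)k.
\end{equation}
The profile of $\B_{1,\pi}$ is $\cI_N$. Every profile satisfies $\int_0^1x(1-x)h^{-2}\d x<\infty$. Put
\[
\lambda[h]:=\min_{y\in H^1_0(0,1)\setminus\{0\}}\frac{\int_0^1y'^2\d x}{\int_0^1y^2h^{-2}\d x}.
\]
Since $y(x)^2\le x(1-x)\int y'^2$, the minimum is attained, and
\begin{equation}\label{eq:cont}
\big|\lambda[h]^{-1}-\lambda[\tilde h]^{-1}\big|\le\int_0^1x(1-x)\,|h^{-2}-\tilde h^{-2}|\d x.
\end{equation}
The minimizer $y>0$ is unique up to a factor and solves $-y''=\lambda[h]\,y\,h^{-2}$. Hence $f:=y'$ is a strictly decreasing Neumann eigenfunction of the model, and $\lambda[h]$ is its spectral gap.

Now set $\psi:=y/j^N=-\dot f/(\lambda[h]j)$. Differentiating the equation of $f$ gives
\begin{equation}\label{eq:psi}
\cL\psi=-\mu\psi,\qquad\text{where}\quad\cL:=\partial_t^2+(N+1)\frac{\dot j}{j}\,\partial_t,\quad\mu:=\lambda[h]-Nk.
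\end{equation}
On a regular model, $\psi$ is positive inside and vanishes at both ends, so $\mu>0$. On $\B_{k,R}$ with $\sn_k(R)>0$, the function $\psi$ is smooth and even at $0$, positive on $[0,R)$ and zero at $R$. So $\mu$ is the first Dirichlet eigenvalue of the ball of radius $R$ in dimension $N+2$ and curvature $k$. This explains the monotonicity and the range of $\lambda_1(\B_{k,R})$ stated in the introduction.

We write $\av{\cdot}$ for the average with respect to the measure $y^2h^{-2}\d x=\psi^2j^{N+1}\d t$. Suppose that $h$ depends on a parameter and that $\partial\log h$ is continuous and bounded on $(0,1)$, locally uniformly in the parameter. Then the perturbation formula for a simple eigenvalue gives
\begin{equation}\label{eq:hadamard}
\partial\log\lambda[h]=2\av{\partial\log h}.
\end{equation}

\section{Comparison of one-dimensional models}\label{sec:1d}

\subsection{Models tangent to the sphere}

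For $k\le1$ and $v\in(0,1)$, let $h_{v,k}$ be the solution of \eqref{eq:ode} with
\[
h_{v,k}(v)=\cI_N(v),\qquad h_{v,k}'(v)=\cI_N'(v).
\]
Let $h_{0,k}$ be the profile of the model ball of curvature $k$ and volume $\sigma_N$, and put $h_{1,k}(x):=h_{0,k}(1-x)$. Finally set $\Lambda(v,k):=\lambda[h_{v,k}]$. Note that $h_{v,1}=\cI_N$, so $\Lambda(v,1)=N$.

\begin{lemma}\label{lem:family}
If $k<1$ and $v\in(0,1)$, then $h_{v,k}$ is the profile of a regular model. The function $\Lambda$ is continuous on $[0,1]\times(-\infty,1]$.
\end{lemma}

\begin{proof}
In terms of $\Psi:=h^{N/(N-1)}$, equation \eqref{eq:ode} becomes $\Psi''=-Nk\,\Psi^{-(N-2)/N}$. The function $\Psi_1:=\cI_N^{N/(N-1)}$ belongs to $C^1([0,1])$ and has simple zeros at $0$ and $1$.

Let $k<1$ and $v\in(0,1)$. The difference $\Psi-\Psi_1$ has a double zero at $v$, and its second derivative is positive wherever $\Psi\ge\Psi_1$. So $\Psi$ extends to $[0,1]$, and $\Psi-\Psi_1$ is strictly convex and positive on $[0,1]\setminus\{v\}$. This proves the first claim.

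It follows that $|\Psi''|\le N|k|\Psi_1^{-(N-2)/N}\in L^1(0,1)$. Hence these functions are precompact in $C^1([0,1])$ for bounded $k$. Any limit as $v\to0$ is a solution with $\Psi\ge\Psi_1$, $\Psi(0)=0$ and $\Psi'(0)=\Psi_1'(0)$. The corresponding $j$ vanishes at the left end, so the model is a ball. The volume of a ball is determined by $\Psi'(0)$, and therefore it equals $\sigma_N$. The case $v\to1$ is symmetric. Thus $h_{v,k}(x)$ is continuous in $(v,k)$ for each $x\in(0,1)$, and $h_{v,k}\ge\cI_N$. We conclude by \eqref{eq:cont} and dominated convergence.
\end{proof}

The aim of this section is the following inequality.

\begin{theorem}\label{thm:1d}
If $k<1$ and $v\in(0,1)$, then $\Lambda(v,k)<\Lambda(0,k)$.
\end{theorem}

\subsection{A comparison for the linearized equation}

Put $\gamma:=2(N-1)k$. Let $h$ be a family of solutions of \eqref{eq:ode}, in which $k$ may also vary, and let $U:=\partial\log h$, computed at fixed $x$. Differentiating \eqref{eq:ode} gives
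\[
h^2U''+\frac{2N}{N-1}hh'U'+2\Big(hh''+\frac{h'^2}{N-1}\Big)U=-(N-1)\,\partial k.
\]
Since $\ddot U=h^2U''+hh'U'$ and $h'=(N-1)\dot j/j$, this is
\begin{equation}\label{eq:lin}
\cL U=\gamma U-(N-1)\,\partial k,
\end{equation}
with the same operator $\cL$ as in \eqref{eq:psi}.

\begin{lemma}\label{lem:key}
Let $\sn_k>0$ on $(0,R]$, put $j_0:=\sn_k$, and let $\mu:=\lambda_1(\B_{k,R})-Nk$. Let $\psi_0$ be the solution of \eqref{eq:psi} on this ball with $\psi_0(0)=1$. Let $j>0$ solve $\ddot j+kj=0$ on an interval $[0,L]$, and suppose that
\[
\cL\psi=-\mu\psi,\qquad\psi(0)=1,\qquad\dot\psi(0)=0,\qquad\psi>0\text{ on }[0,L),\qquad\psi(L)=0.
\]
Let $W$ and $W_0$ be the solutions of $\cL W=1+\gamma W$, for $j$ and $j_0$ respectively, with $W(0)=\dot W(0)=0$. Then $W\ge0$ and $1+\gamma W>0$ on $[0,L)$, and
\[
\frac{\int_0^LW\psi^2j^{N+1}\d t}{\int_0^L\psi^2j^{N+1}\d t}<\frac{\int_0^RW_0\psi_0^2j_0^{N+1}\d t}{\int_0^R\psi_0^2j_0^{N+1}\d t}.
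\]
\end{lemma}

\begin{proof}
First note that $\mu+\gamma=\lambda_1(\B_{k,R})+(N-2)k>0$. For $k<0$ this follows from admissibility, because $(N-1)^2\ge4(N-2)$.

The function $Z:=1+\gamma W$ solves $\cL Z=\gamma Z$, and
\[
\partial_t\big(j^{N+1}(\dot Z\psi-Z\dot\psi)\big)=(\mu+\gamma)Z\psi j^{N+1}.
\]
Hence $Z/\psi$ is increasing on $[0,L)$, and in particular $Z>0$. Moreover
\begin{equation}\label{eq:flux}
j^{N+1}\dot W=\int_0^tZj^{N+1},\qquad -j^{N+1}\dot\psi=\mu\int_0^t\psi j^{N+1},
\end{equation}
so $W$ increases and $\psi$ strictly decreases. The same holds on the ball, whose quantities carry the index $0$. Define $P$ and $P_0$ on $(0,1)$ by $\dot\psi^2=P(\psi)$ and $\dot\psi_0^2=P_0(\psi_0)$.

\smallskip
\noindent\textsc{Step 1:} $P>P_0$. The functions $z:=-\dot\psi/\psi$ and $T:=\dot j/j$ solve the autonomous system
\[
\dot z=\mu+z^2-(N+1)Tz,\qquad\dot T=-k-T^2.
\]
On the ball, $\dot z_0(0)=\mu/(N+2)>0$ and $\dot T_0<0$. At a first zero of $\dot z_0$ we would have $\ddot z_0=-(N+1)\dot T_0z_0>0$, which is impossible. So the orbit of $(z_0,T_0)$ is a graph over $z\in(0,\infty)$, on which $T\to+\infty$ as $z\to0$.

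The orbit of $(z,T)$ starts at $z=0$ with $T$ finite and then stays in $\{z>0\}$. By uniqueness it remains strictly below this graph. Thus $\dot z>\dot z_0>0$ at equal values of $z$. Since $\d\log\psi/\d z=-z/\dot z$, we get $\psi>\psi_0$ at equal values of $z$. Both are decreasing functions of $z$, so $z>z_0$ at equal values of $\psi$. This is the claim.

\smallskip
\noindent\textsc{Step 2:} comparison of $W$. Write $W_0=\Phi(\psi_0)$. By \eqref{eq:flux},
\[
-\Phi'(\psi_0(t))=\frac{\int_0^tZ_0j_0^{N+1}}{\mu\int_0^t\psi_0j_0^{N+1}}.
\]
This is positive, and it increases with $t$ because $Z_0/\psi_0$ does. So $\Phi\in C^1([0,1])$ is strictly decreasing and convex, with $\Phi(1)=0$. The equation of $W_0$ reads $P_0\Phi''-\mu s\Phi'=1+\gamma\Phi$ for $s\in(0,1)$.

By Step 1, the function $D:=\Phi(\psi)-W$ therefore satisfies $\cL D\ge\gamma D$, and $D(0)=\dot D(0)=0$. Hence $j^{N+1}(\dot DZ-D\dot Z)$ is non-decreasing and starts from $0$. So $D/Z$ is non-decreasing, and $W\le\Phi(\psi)$.

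\smallskip
\noindent\textsc{Step 3:} comparison of the distributions. For $s\in[0,1)$ put
\[
J(s):=\mu\int_{\{\psi>s\}}\psi j^{N+1}\d t,\qquad M(s):=\mu\int_{\{\psi>s\}}\psi^2j^{N+1}\d t=sJ(s)+\int_s^1J.
\]
By \eqref{eq:flux}, $J(s)$ is the value of $j^{N+1}|\dot\psi|$ where $\psi=s$. Hence $-J'/J=\mu s/P$. Step 1 then gives $J(\sigma)/J(s)>J_0(\sigma)/J_0(s)$ for $s<\sigma<1$. Since $M'=sJ'$,
\[
-\frac{M'(s)}{M(s)}=\frac{\mu s^2/P(s)}{s+\int_s^1J(\sigma)/J(s)\d\sigma}<-\frac{M_0'(s)}{M_0(s)}.
\]
Therefore $M(s)/M(0)>M_0(s)/M_0(0)$ on $(0,1)$. Using Step 2 and $\Phi'<0$, we conclude that
\[
\av W\le\av{\Phi(\psi)}=\Phi(0)+\int_0^1\Phi'\frac{M}{M(0)}\d s<\Phi(0)+\int_0^1\Phi'\frac{M_0}{M_0(0)}\d s=\av{W_0}.\qedhere
\]
\end{proof}

\subsection{Deformation of the curvature}

For $\rho\in(0,1]$ and $k\le1$, let $\ell_\rho(k)$ be the spectral gap of the model ball of curvature $k$ and volume $\sigma_N\rho^N$. Thus $\ell_1(k)=\Lambda(0,k)$.

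\begin{lemma}\label{lem:deriv}
Let $k<1$ and $v\in(0,1)$. If $\partial_v\Lambda(v,k)=0$ and $\Lambda(v,k)=\ell_\rho(k)$, then $\partial_k\Lambda(v,k)>\ell_\rho'(k)$.
\end{lemma}

\begin{proof}
Consider first the balls of fixed volume. With $w:=\sn_k^{N-1}$, their profiles satisfy
\[
\partial_k\log h=\partial_k\log w-\frac{\dot w}{w^2}\int_0^t\partial_kw .
\]
This is a smooth even function of $t$ that vanishes at $0$. By \eqref{eq:lin} it equals $-(N-1)W_0$. So \eqref{eq:hadamard} gives $\ell_\rho'/\ell_\rho=-2(N-1)\av{W_0}$.

Now consider the regular model $[a,b]$ with profile $h=h_{v,k}$, and let $t=0$ correspond to $x=v$. The function $W:=-\partial_k\log h/(N-1)$ solves $\cL W=1+\gamma W$ with $W(0)=0$, and $\partial_k\log\Lambda=-2(N-1)\av W$. So we must show that $\av W<\av{W_0}$.

The function $U:=\partial_v\log h$ solves $\cL U=\gamma U$, with
\[
U(0)=0,\qquad\dot U(0)=\cI_N''(v)-h''(v)=-\frac{(N-1)(1-k)}{\cI_N(v)}\ne0.
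\]
By \eqref{eq:hadamard} and the hypothesis, $\av U=0$.

Let $t_*\in(a,b)$ be a maximum point of $\psi$. Let $W_*$ solve $\cL W_*=1+\gamma W_*$ with zero Cauchy data at $t_*$, and put $Z_*:=1+\gamma W_*$. The model and the ball have the same value of $\mu$. So Lemma \ref{lem:key} applies on $[t_*,b]$ and, after a reflection, on $[a,t_*]$. It gives $W_*\ge0$ and $Z_*>0$ on $(a,b)$, and $\av{W_*}<\av{W_0}$.

Put $c:=W_*(0)/Z_*(0)\ge0$. The function $W_*-W-cZ_*$ solves the same homogeneous equation as $U$ and vanishes at $0$. It is therefore a multiple of $U$, and its average is zero. Hence
\[
\av W=\av{W_*}-c\av{Z_*}<\av{W_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
Fix $\rho<1$. We claim that $\max_v\Lambda(v,k)<\ell_\rho(k)$ for all $k\le1$. This holds at $k=1$. If it fails somewhere, then by Lemma \ref{lem:family} there is a largest $k<1$ at which it fails, and at that value $\max_v\Lambda(v,k)=\ell_\rho(k)$.

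Since $\Lambda(0,k)=\Lambda(1,k)=\ell_1(k)<\ell_\rho(k)$, a maximum point $v$ lies in $(0,1)$. So $\partial_v\Lambda(v,k)=0$. Moreover $\Lambda(v,k')<\ell_\rho(k')$ for $k'\in(k,1]$, so $\partial_k\Lambda(v,k)\le\ell_\rho'(k)$. This contradicts Lemma \ref{lem:deriv} and proves the claim.

Letting $\rho\to1$, we get $\Lambda(v,k)\le\ell_1(k)$ for all $v$ and $k$. If equality held for some $k<1$ and $v\in(0,1)$, then $\partial_v\Lambda(v,k)=0$ and $\partial_k\Lambda(v,k)=\ell_1'(k)$. This again contradicts Lemma \ref{lem:deriv}.
\end{proof}

\section{The isoperimetric inequality}\label{sec:isop}

\subsection{An upper bound on the spectral gap}

The next lemma is a version of the arguments of Cheng \cite{Cheng} and Buser \cite{Buser}. We extend the density $w=j^{N-1}$ of a model to the maximal interval on which $j$ stays positive, and by zero outside that interval.

\begin{lemma}\label{lem:test}
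Let $([a,b],w\d t)$ be either a regular $k$-model with $a<0<b$, or a model ball with $a=0$ and $w(b)>0$. Let $\lambda$ be its spectral gap. Let $u\colon\X\to\R$ be $1$-Lipschitz with $u_\sharp\mm=Gw\d t$, where $0\le G\le1$ is non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$. Suppose that $\mm(u<0)=\int_a^0w$.

Then $\lambda_1(\X)\le\lambda$. If equality holds, then $u_\sharp\mm=w\d t|_{[a,b]}$.
\end{lemma}

\begin{proof}
Let $f$ be the decreasing Neumann eigenfunction of the model, extended by constants outside $[a,b]$. Let $\phi$ be either $f^+$ or $f^-$. On $[a,b]$ we have $\partial_t(w\phi\dot\phi)=(\dot\phi^2-\lambda\phi^2)w$, and $w\phi\dot\phi$ is continuous and vanishes at both ends. For $s\ge0$ put
\[
\Theta(s):=\int_0^s\big(\dot\phi^2-\lambda\phi^2+\lambda\phi(b)^2\big)w\d t.
\]
This function is constant for $s\ge b$. For $0\le s<b$ we claim that
\begin{equation}\label{eq:Theta}
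\Theta(b)-\Theta(s)=\lambda\phi(b)^2\int_s^bw\d t-(w\phi\dot\phi)(s)\ge0,
\end{equation}
with strict inequality if $\phi=f^-$. For $\phi=f^+$ this holds because $\phi\dot\phi\le0$. For $\phi=f^-$ it is clear if $f(s)\ge0$. If $f(s)<0$, then
\[
(wf\dot f)(s)=\lambda f(s)\int_s^bfw\d t<\lambda f(b)^2\int_s^bw\d t .
\]

The superlevel sets of $G$ in $(0,\infty)$ are intervals starting at $0$, and $G\le1$. So \eqref{eq:Theta} and the layer-cake formula give $\int_0^\infty\dot\Theta\,G\d t\le\Theta(b)$. Since $\int_0^\infty Gw=\int_0^bw$, this is
\[
\int_0^\infty(\dot\phi^2-\lambda\phi^2)Gw\d t\le\int_0^b(\dot\phi^2-\lambda\phi^2)w\d t.
\]
For $\phi=f^-$, equality forces $G=1$ on $(0,b)$. If $a<0$, the same argument applies on the negative half-line, with $f^+$ and $f^-$ exchanged. Adding the two halves, we obtain
\[
\int\dot\phi(u)^2\d\mm\le\lambda\int\phi(u)^2\d\mm .
\]

Since $G\le1$, the mass conditions force the range of $u$ to contain $[a,b]$. So $f^+(u)$ and $f^-(u)$ are both non-zero, and they are positive on disjoint sets. Some combination of them with non-zero coefficients has zero mean, and its Rayleigh quotient is at most $\lambda$. If $\lambda_1(\X)=\lambda$, all these inequalities are equalities. Then $G=1$ a.e.\ on $(a,b)$, and the last claim follows.
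\end{proof}

\subsection{Reduction to the models}

\begin{proposition}\label{prop:reduction}
Assume {\rm(H)}. Let $\cI\in C([0,1])\cap C^1((0,1))$ be positive on $(0,1)$ and zero at $0$ and $1$. Suppose that, for each $v\in(0,1)$, the solution of \eqref{eq:ode} with $h(v)=\cI(v)$ and $h'(v)=\cI'(v)$ is the profile of a regular model and satisfies $\lambda[h]<\lambda_1(\X)$. Then $\mm^+(E)\ge\cI(\mm(E))$ for every Borel set $E$.
\end{proposition}

\begin{proof}
Suppose that $\mm^+(E)<\cI(\mm(E))$ for some $E$.

\smallskip
\noindent\textsc{Step 1:} a variational problem. For small $\delta>0$ put $\delta':=\delta+\delta^2$. Let $\omega_+$ be a continuous probability density on $\R$ that is positive exactly on $(\delta,\delta')$, and put $\omega_-(t):=\omega_+(-t)$. We call $(\delta,\delta')$ and $(-\delta',-\delta)$ the right and left \emph{ramps}. For a $1$-Lipschitz function $u$ define
\[
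V_\pm(u):=\int_\X\int_{u(x)}^\infty\omega_\pm(t)\d t\d\mm(x),\qquad\mathcal F_\delta(u):=\frac{V_+(u)-V_-(u)}{2\delta}-\cI(V_-(u)).
\]
Then
\[
\mm(u\le-\delta')\le V_-(u)\le\mm(u<-\delta),\qquad\mm(|u|\le\delta)\le V_+(u)-V_-(u)\le\mm(|u|<\delta').
\]
Testing with $\sfd(\cdot,E)-\delta'$, we find $c>0$ and a sequence $\delta\to0$ along which $\inf\mathcal F_\delta\le-c$. From now on $\delta$ belongs to this sequence.

The functional only depends on the truncation of $u$ at $\pm\delta'$. So a minimizer $u=u_\delta$ exists, by the Arzel\`a--Ascoli theorem. Put $v_\delta:=V_-(u)$. Since $\cI(v_\delta)\ge c$, the numbers $v_\delta$ stay in a compact subset of $(0,1)$, and $H_\delta:=\cI'(v_\delta)$ is bounded. Also
\begin{equation}\label{eq:strip}
\mm(|u|\le\delta)\le2\delta\,\cI(v_\delta).
\end{equation}

We redefine $u$ as $\delta'+\sfd(\cdot,\{u<\delta'\})$ on $\{u\ge\delta'\}$, and as $-\delta'-\sfd(\cdot,\{u>-\delta'\})$ on $\{u\le-\delta'\}$. This does not change $V_\pm$. The new function is still $1$-Lipschitz, because $\X$ is geodesic.

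Let $\tilde u$ be any $1$-Lipschitz function. Differentiating $\mathcal F_\delta((1-s)u+s\tilde u)$ at $s=0^+$ gives
\[
\int\chi(u)\,\tilde u\d\mm\le\int\chi(u)\,u\d\mm,\qquad\chi:=\omega_+-(1+2\delta H_\delta)\,\omega_-.
\]
Taking constant $\tilde u$ shows that $\chi(u)$ has zero mean. So Theorem \ref{thm:loc} applies with $g=\chi(u)$. By (iv), almost every needle meets either both ramps or neither. We call the needles that meet both \emph{long}.

\smallskip
\noindent\textsc{Step 2:} the long needles carry $\{|u|>\delta\}$. Almost every point of the open set $O:=\{\delta<u<\delta'\}$ lies on a long needle, and so is related to a point at level $-\delta$. By compactness, the same is true for every point of $\overline O$.

If $u(x)\ge\delta'$, let $y$ be a point of $\overline{\{u<\delta'\}}$ nearest to $x$. By our choice of $u$ we have $u(y)=\delta'$ and $u(x)-u(y)=\sfd(x,y)$. In particular $y\in\overline O$, and so $x$ too is related to a point at level $-\delta$.

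Hence $\{u>\delta\}\subset\mathcal T$. By (ii), a needle with an interior point in $\{u>\delta\}$ reaches level $-\delta$. It therefore meets the right ramp and is long. The set $\{u<-\delta\}$ is treated in the same way.

\smallskip
\noindent\textsc{Step 3:} comparison along a long needle. For $T$ in a bounded set,
\[
\frac1{2\delta}\int\chi\,(\cs_k+T\sn_k)^{N-1}\d t=(N-1)T-H_\delta+O(\delta).
\]
So we can choose $j_\delta=\cs_k+T_\delta\sn_k$ with $\int\chi j_\delta^{N-1}=0$ and $(N-1)T_\delta=H_\delta+O(\delta)$. Let $\Omega_\delta\ni0$ be the maximal interval on which $j_\delta>0$.

On a long needle, put $G_\alpha:=(z_\alpha/j_\delta)^{N-1}$ on $(a_\alpha,b_\alpha)\cap\Omega_\delta$, and $G_\alpha:=0$ elsewhere. By (iii), $\dot z_\alpha j_\delta-z_\alpha\dot j_\delta$ is non-increasing. This says that $G_\alpha^{1/(N-1)}$ is a concave function of $\int_0^tj_\delta^{-2}$ on that interval. By (iv) and the choice of $j_\delta$, the averages of $G_\alpha$ with respect to $\omega_+j_\delta^{N-1}$ and $\omega_-j_\delta^{N-1}$ have the same value $c_\alpha>0$.

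Each ramp contains a point where $G_\alpha\ge c_\alpha$. By concavity,
\[
G_\alpha\ge c_\alpha\quad\text{on }[-\delta,\delta].
\]
If $b_\alpha>\delta'$, then $G_\alpha$ is continuous on the right ramp and takes the value $c_\alpha$ there. By concavity it is non-increasing from that point on. Thus
\[
G_\alpha\le c_\alpha\ \text{ and }\ G_\alpha\text{ is non-increasing on }(\delta',\infty),
\]
and this is trivial if $b_\alpha\le\delta'$. In particular $z_\alpha\le Cj_\delta$ on $(\delta',b_\alpha)\cap\Omega_\delta$, so $b_\alpha\le\sup\Omega_\delta$. The symmetric statements hold on $(-\infty,-\delta')$.

Concavity and positivity also give $G_\alpha(\pm t)\le3^{N-1}G_\alpha(\pm s)$ for $0\le s\le\delta\le t\le\delta'$ and $\delta$ small. Together with Step 2 and \eqref{eq:strip}, this shows that $\mm(|u_\delta|\le\delta')\to0$.

\smallskip
\noindent\textsc{Step 4:} passage to the limit. Integrate over the long needles. On $\{|t|>\delta'\}$, the law of $u_\delta$ is $G_\delta j_\delta^{N-1}\d t$, where $G_\delta$ is non-increasing in $|t|$ on each side and vanishes outside $\Omega_\delta$. By \eqref{eq:strip},
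\[
G_\delta\le\int c_\alpha\d\mathfrak q\le\frac{\mm(|u_\delta|\le\delta)}{\int_{-\delta}^\delta j_\delta^{N-1}}\le(1+o(1))\,\cI(v_\delta).
\]
Along a subsequence, $v_\delta\to v\in(0,1)$ and $u_\delta$ converges uniformly to a $1$-Lipschitz function $u$. By Helly's theorem we may also assume that $G_\delta$ converges a.e. Hence $u_\sharp\mm=Gw\d t$ and $\mm(u<0)=v$, where $G$ is as in Lemma \ref{lem:test} and
\[
w=\cI(v)\Big(\cs_k+\frac{\cI'(v)}{N-1}\sn_k\Big)^{N-1}.
\]
This is the density of the model whose profile satisfies $h(v)=\cI(v)$ and $h'(v)=\cI'(v)$, with $t=0$ at $x=v$. Lemma \ref{lem:test} gives $\lambda_1(\X)\le\lambda[h]$, a contradiction.
\end{proof}

\subsection{Proof of the inequality}

Replacing $\sfd$ by $\sfd/\varrho$ multiplies $k$ and $\lambda_1$ by $\varrho^2$, multiplies $\mm^+$ by $\varrho$, and divides $\aopt_q$ by $\varrho^2$. So in Theorems \ref{thm:main}, \ref{thm:rigid} and \ref{thm:isop} we may assume that $\varrho=1$. Then $k\le1$ and $\lambda_1(\X)=\Lambda(0,k)$. Moreover $k=1$ exactly when $\lambda_1(\X)=Nk$, and in that case Theorem \ref{thm:isop} is (e). The remaining case is covered by the following stronger statement.

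\begin{proposition}\label{prop:strict}
Assume {\rm(H)}, $\varrho=1$ and $k<1$. There is $\cI\in C([0,1])$, with $\cI>\cI_N$ on $(0,1)$ and $\cI(0)=\cI(1)=0$, such that $\mm^+(E)\ge\cI(\mm(E))$ for every Borel set $E$.
\end{proposition}

\begin{proof}
Consider the triples $(v,h(v),h'(v))$, with $v\in(0,1)$, that define a regular $k$-model with $\lambda[h]<\Lambda(0,k)$. They form an open set. By Lemma \ref{lem:family} and Theorem \ref{thm:1d}, this set contains the curve $v\mapsto(v,\cI_N(v),\cI_N'(v))$.

Let $(b_i)$ be a locally finite smooth partition of unity on $(0,1)$ with compact supports. If the numbers $\eps_i>0$ are small enough, then $\cI:=\cI_N+\sum_i\eps_ib_i$ satisfies the assumptions of Proposition \ref{prop:reduction}.
\end{proof}

\section{Upper bound on $\aopt_q$}\label{sec:upper}

\subsection{Proof of the bound}

We need the P\'olya--Szeg\H{o} principle (compare \cite{MS,NVpolya}) in the following form. We include the standard proof.

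\begin{lemma}\label{lem:PS}
Let $\cI\in C([0,1])$ be positive on $(0,1)$, and suppose that $\mm^+(E)\ge\cI(\mm(E))$ for every Borel set $E$. If $u$ is Lipschitz, then its non-increasing rearrangement $u^\#\colon(0,1)\to\R$ is locally Lipschitz and
\[
\int_0^1\cI^2\,(u^{\#\prime})^2\d x\le\int(\lip u)^2\d\mm.
\]
\end{lemma}

\begin{proof}
The superlevel sets of $x\mapsto\sup_{B_r(x)}u$ are the sets $\{u>\tau\}^r$. So Fatou's lemma gives $\int_\R\mm^+(\{u>\tau\})\d\tau\le\int\lip u\d\mm$.

Fix $0<x<x'<1$ and put $D:=\{u^\#(x')<u<u^\#(x)\}$, so that $\mm(D)\le x'-x$. Applying the last inequality to truncations of $u$, we get
\[
\big(u^\#(x)-u^\#(x')\big)\min_{[x,x']}\cI\le\int_D\lip u\d\mm\le(x'-x)^{1/2}\Big(\int_D(\lip u)^2\d\mm\Big)^{1/2}.
\]
The first inequality shows that $u^\#$ is locally Lipschitz. Now square, divide by $x'-x$, and sum over finer and finer partitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
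Assume $\varrho=1$. The functions $u$ and $u^\#$ have the same $L^2$ and $L^q$ norms. So \eqref{eq:main} follows from Theorem \ref{thm:isop}, Lemma \ref{lem:PS}, \eqref{eq:modelsob} and \eqref{eq:sup}.

On $\B_{k,R}$ we have $\theta_N(0)=1/\cV_k(R)$. Therefore (a) gives $\aopt_{2^*}(\B_{k,R})\ge\frac{2^*-2}{N}\varrho^2$, and equality holds by \eqref{eq:main}.

Finally, let $k<0$ and $0<\lambda\le\frac14(N-1)^2|k|$. For $k'<0$ with $\frac14(N-1)^2|k'|<\lambda$, there is a ball $\B_{k',R}$ with spectral gap $\lambda$. It satisfies (H), since $k'>k$. As $\frac14(N-1)^2|k'|$ increases to $\lambda$, its radius tends to infinity, because otherwise a limit ball would have a non-admissible gap. So its volume, and with it $\aopt_{2^*}$, tends to infinity.
\end{proof}

\subsection{Sharpness among smooth manifolds}

\begin{proposition}\label{prop:smooth}
Let $N\ge3$ be an integer, let $k\ge0$, and let $R<\pi/\sqrt k$ if $k>0$. There are smooth metrics on $\mathbb S^N$ with sectional curvature at least $k$ whose constants $\lambda_1$ and $\aopt_{2^*}$ converge to those of $\B_{k,R}$.
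\end{proposition}

\begin{proof}
For small $\eps>0$, consider on $[0,R]$ the function
\[
\min\{\sn_k(t),\ \eps\sn_k(t+\eps),\ \sn_k(R-t)\}.
\]
Smooth its two corners by convolution with a narrow even kernel, normalized so as to fix the solutions of $\ddot\phi+k\phi=0$. The result $\phi$ satisfies $\ddot\phi+k\phi\le0$, so it is concave. It coincides with $\sn_k(t)$ near $0$ and with $\sn_k(R-t)$ near $R$.

The function $\dot\phi^2+k\phi^2$ equals $1$ at both ends. It is non-increasing while $\dot\phi>0$ and non-decreasing afterwards, so it is at most $1$. Hence the smooth metric ${\rm d}t^2+\phi^2g_{\mathbb S^{N-1}}$ has sectional curvature at least $k$. With normalized volume, these metrics converge to $\B_{k,R}$ as $\eps\to0$, and (c) applies.
\end{proof}

\section{Rigidity}\label{sec:rigid}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We may assume $\varrho=1$, so that $k<1$ and $\cV_k(R)=\sigma_N$. If \eqref{eq:cone} holds, then $\theta_N(x_0)=1/\sigma_N$, and (a) gives equality in \eqref{eq:main} for $q=2^*$.

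Conversely, suppose that $\aopt_q(\X)=(q-2)/N$. Take Lipschitz functions $u_i$ with
\[
\int(\lip u_i)^2\d\mm=1,\qquad\|u_i\|_{L^q}^2-\|u_i\|_{L^2}^2\to\frac{q-2}N .
\]

\smallskip
\noindent\textsc{Step 1:} the sequence concentrates. Let $\cI$ be as in Proposition \ref{prop:strict}. By Lemma \ref{lem:PS} and \eqref{eq:modelsob},
\[
\int_0^1(\cI^2-\cI_N^2)(u_i^{\#\prime})^2\d x\to0 .
\]
Hence $u_i^\#-u_i^\#(1/2)\to0$ pointwise on $(0,1)$. The square of this function is bounded by $|\int_{1/2}^x\cI_N^{-2}|$, which is integrable. So, with $c_i:=\int u_i\d\mm$, the functions $v_i:=u_i-c_i$ tend to $0$ in $L^2$. By \eqref{eq:main} they are bounded in $L^{2^*}$.

For every $\eps>0$ there is $C_\eps$ such that, for all real $c$ and $s$,
\[
|c+s|^q\le|c|^q+q|c|^{q-2}cs+C_\eps|c|^{q-2}s^2+(1+\eps)|s|^q.
\]
Integrate this with $c=c_i$ and $s=v_i$, and use the concavity and subadditivity of $t\mapsto t^{2/q}$. The result is
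\[
\|u_i\|_{L^q}^2\le c_i^2+C_\eps\|v_i\|_{L^2}^2+(1+\eps)\|v_i\|_{L^q}^2.
\]
Since $c_i^2\le\|u_i\|_{L^2}^2$, we get $(q-2)/N\le\liminf_i\|v_i\|_{L^q}^2$.

If $q<2^*$, the right-hand side is zero by interpolation, which is absurd. So $q=2^*$. By the definition of $\alpha_2$, the right-hand side is then at most $\alpha_2(\X)$. Now (a) gives $\min\theta_N=1/\sigma_N$.

\smallskip
\noindent\textsc{Step 2:} the volume of balls. Let $x_0$ be any minimum point of $\theta_N$, and let $w=\sigma_{N-1}\sn_k^{N-1}/\sigma_N$ be the density of $\B_{k,R}$. By (d), the law of $\sfd(x_0,\cdot)$ is $Gw\d t$, with $G$ non-increasing and $G(0^+)=\sigma_N\theta_N(x_0)=1$. Since $\lambda_1(\X)=\lambda_1(\B_{k,R})$, the equality case of Lemma \ref{lem:test} gives \eqref{eq:cone}.

\smallskip
\noindent\textsc{Step 3:} manifolds. On a closed $N$-manifold $\theta_N$ is constant, so \eqref{eq:cone} holds at every point. By the equality case of Bishop's inequality, every ball of radius $R$ is isometric to the corresponding ball in the space form of curvature $k$, and it has full measure.

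So the manifold has constant curvature $k$, and a Dirichlet domain in its universal cover is a geodesic ball of radius $R$, with $\sn_k(R)>0$. The boundary of a Dirichlet domain is piecewise totally geodesic. Therefore $k>0$, the ball is a hemisphere, and the manifold is $\mathbb{RP}^N$.

Conversely, the spectral gap of $\mathbb{RP}^N$ is $2(N+1)k$. This is also the gap of the model ball with $R=\pi/(2\sqrt k)$, whose eigenfunction is $(N+1)\cs_k^2-1$. So \eqref{eq:cone} holds on $\mathbb{RP}^N$.
\end{proof}

\section{Almost rigidity}\label{sec:almost}

In this section $k=1$, so that $\varrho^N=\cV_1(R)/\sigma_N$.

\subsection{The spectral gap of a spherical cap}

\begin{lemma}\label{lem:cap}
For every $R\in(0,\pi]$,
\[
\lambda_1(\B_{1,R})-N\le\frac{N^2(N+1)}{2}\,(\varrho^{-2}-1).
\]
The ratio of the two sides tends to $1$ as $R\to\pi$.
\end{lemma}

\begin{proof}
Let $\mathsf m$ and $\mathsf v$ be the mean and the variance of $\cos t$ on $\B_{1,R}$. Put
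\[
\mathsf e:=\mathsf m-\cos R,\qquad g:=\mathsf m\mathsf e/\mathsf v,\qquad\eta:=\mathsf e^2/\mathsf v .
\]
We have $\mathsf m=\sin^NR/(N\int_0^R\sin^{N-1})$. An integration by parts shows that the mean of $\sin^2t$ is $N(\mathsf v+\mathsf m\mathsf e)$. Using $\cos t$ as a test function, we therefore get
\[
\lambda_1(\B_{1,R})\le N(1+g).
\]
The mean of $\sin^2t$ also equals $1-\mathsf v-\mathsf m^2$. Comparing the two expressions gives
\[
\sin^2R=(N+1)\mathsf v+(N+2)\mathsf m\mathsf e-\mathsf e^2 .
\]

We use $\tau:=-N\log\varrho\in(0,\infty)$ as the variable. For a fixed function $\phi$, the $\tau$-derivative of its mean is its mean minus $\phi(R)$. Hence
\[
\mathsf m_\tau=\mathsf e,\qquad\mathsf v_\tau=\mathsf v-\mathsf e^2,\qquad\mathsf e_\tau=\mathsf e-\frac{\sin^2R}{N\mathsf m}.
\]
Put $\alpha:=N\eta-N-4$, $\beta:=N+1-\eta$ and $F:=g\alpha-(N+1)\beta$. The relations above give $N\mathsf e_\tau/\mathsf e=-2-\beta/g$, and then
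\begin{equation}\label{eq:system}
Ng_\tau=N(N+1)+2g+F,\qquad N\eta_\tau=\eta\,(\alpha-2\beta/g).
\end{equation}

We claim that $F\le0$. Suppose that $F>0$ at some point. Since $\alpha+N\beta=N^2-4>0$, we have $\alpha>0$ there. Also $2\beta/g<2\alpha/(N+1)<\alpha$. By \eqref{eq:system}, $g_\tau>0$ and $\eta_\tau>0$, so
\[
F_\tau=\alpha g_\tau+(Ng+N+1)\eta_\tau>0 .
\]
Thus $F$ stays positive for all larger $\tau$, and $\alpha$ stays positive and increasing.

On the other hand, as $R\to0$, the law of $(\cos t-\cos R)/(1-\cos R)$ converges to that of $1-s^2$ under $Ns^{N-1}\d s$ on $[0,1]$. The limit has mean $2/(N+2)$ and variance $4N/((N+2)^2(N+4))$. Hence $\eta\to(N+4)/N$ and $\alpha\to0$ as $\tau\to\infty$. This contradiction proves the claim.

So $g_\tau\le N+1+2g/N$, and $g\to0$ as $\tau\to0$. Therefore $g\le\frac{N(N+1)}2(e^{2\tau/N}-1)$, which gives the inequality.

It remains to treat the limit $R\to\pi$. Put $c_N:=\int_0^\pi\sin^{N-1}$, so that $c_{N+2}=\frac N{N+1}c_N$, and let $\mu:=\lambda_1(\B_{1,R})-N$. By \eqref{eq:flux} and $\psi_0\le1$,
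\[
1=\psi_0(0)-\psi_0(R)\le\mu\int_0^R\frac{\int_0^t\sin^{N+1}}{\sin^{N+1}t}\d t=(1+o(1))\,\frac{\mu\,c_N}{(N+1)(\pi-R)^N}.
\]
Moreover $\varrho^{-2}-1\sim\frac2N(1-\varrho^N)\sim\frac{2(\pi-R)^N}{N^2c_N}$. Hence $\mu\ge(1-o(1))\frac{N^2(N+1)}2(\varrho^{-2}-1)$.
\end{proof}

\subsection{Proof of the linear estimate}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
By Theorem \ref{thm:main} and Lemma \ref{lem:cap},
\[
\frac{q-2}{\aopt_q(\X)}-N\ge N(\varrho^{-2}-1)\ge\frac{2}{N(N+1)}\big(\lambda_1(\X)-N\big).
\]
For $q=2^*$ and $\X=\B_{1,R}$, the first inequality is an equality, and the second becomes sharp as $R\to\pi$. So the constant $2/(N(N+1))$ is optimal. By Proposition \ref{prop:smooth}, it is also optimal among smooth metrics with sectional curvature at least $1$.

The upper bound in \eqref{eq:linear} is (b). It is an equality on $\B_{k,\pi/\sqrt k}$ for every $k>1$, and on round spheres of radius less than $1$.
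\end{proof}

\end{document}
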